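# The free energy of SLE and large deviations of its natural length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\kappa<8$, $d=1+\kappa/8$ and $q=2/(2-d)$, and let $\mu$ be the Minkowski content measure of $\mathrm{SLE}_\kappa$. We prove that $\mu/t$ satisfies a full large deviation principle with speed $t^q$. The rate function is $\mathsf c\int\rho^q$, where $\rho$ is the density and $\mathsf c$ depends only on $\kappa$. As consequences, we obtain the sharp logarithmic tail of the natural length, show that SLE conditioned to be long fills space uniformly, and compute the dimension spectrum of its thick points.

## 1. Introduction

Fix $0<\kappa<8$ and put
$$d=1+\frac\kappa8,\qquad p=2-d,\qquad q=\frac2p .$$
The exponent conjugate to $q$ is $2/d$. Let $\mu$ be the natural length measure of $\mathrm{SLE}_\kappa$, that is, its $d$-dimensional Minkowski content measure [LR]. We write $|E|$ for area.

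### Previous results

Rezaei and Zhan [RZ] proved that the length in a bounded set has all moments. The exponent $q$ appeared in the determination of the exact Hausdorff gauge of SLE by OpenAI [O]. Zhan [Z2] identified the resulting Hausdorff measure with a multiple of $\mu$.

The best tail estimates known to us are those of Zhan [Z1], who built on [O]. For a disk $B$ and large $t$,
$$e^{-Ct^q}\le \mathbb P\{\mu(B)\ge t\}\le e^{-ct^q}.$$
He also proved that almost surely $\mu(B(z,r))=O(r^d(\log 1/r)^{1/q})$, locally uniformly in $z$.

These results determine the exponent. They do not say whether there is a limiting rate, how it depends on the set, or what an unusually long SLE looks like. We answer these questions.

### Results

We consider three settings, each with a state space $X$.

- **(a)** Chordal SLE in $\mathbb H$ from $0$ to $\infty$, with $X=\overline{\mathbb H}$.
- **(b)** Chordal SLE in a bounded simply connected domain $D$ whose boundary has upper box dimension less than $d$, with $X=\overline D$.
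- **(c)** Two-sided whole-plane SLE through $0$, with $X=\mathbb C$.

**Theorem 1 (free energy).** There is a constant $\mathsf F\in(0,\infty)$, depending only on $\kappa$, such that in each setting and for every $f\in C_c(X)$,
$$\lim_{\lambda\to\infty}\lambda^{-2/d}\log\mathbb E\,e^{\lambda\mu(f)}=\mathsf F\int_X f_+^{2/d}\,dA .$$

Put $\mathsf c=q^{-1}(d/2\mathsf F)^{q-1}$.

**Theorem 2 (large deviation principle).** In each setting, as $t\to\infty$, the measures $\mu/t$ satisfy the large deviation principle in the vague topology with speed $t^q$ and good rate function
$$I(\nu)=\begin{cases}\mathsf c\int_X\rho^q\,dA&\text{if }\nu=\rho\,dA,\\ +\infty&\text{otherwise.}\end{cases}$$

**Corollary 3.** Let $E\subset X$ be a bounded Borel set with $|E|>0$ and $|\partial E|=0$.

1. We have $t^{-q}\log\mathbb P\{\mu(E)\ge t\}\to-\mathsf c|E|^{1-q}$. In particular, $\mathbb E e^{s\mu(E)^q}$ is finite for $s<\mathsf c|E|^{1-q}$ and infinite for $s>\mathsf c|E|^{1-q}$.
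2. As $n\to\infty$, $\|\mu(E)\|_{L^n}\sim|E|^{d/2}\,(n/(eq\mathsf c))^{1/q}$.
3. Conditionally on $\mu(E)\ge t$, the measure $\mu/t$ converges in probability to the uniform distribution on $E$.
4. Under the law weighted by $e^{\lambda\mu(E)}$, the measure $\lambda^{-p/d}\mu$ converges in probability to $(2\mathsf F/d)\mathbf 1_E\,dA$.

Weighting SLE by the exponential of its length is the proposed continuum description of off-critical self-avoiding walk [BBK]. Part 4 is a continuum counterpart, with equidistribution, of the theorem that supercritical self-avoiding walk is space-filling [DKY].

The next result is the SLE analogue of the Brownian thick point theorem of [DPRZ]. Put
$$\Theta(z)=\limsup_{r\downarrow0}\frac{\mu(B(z,r))}{r^d(\log1/r)^{1/q}},\qquad \mathsf b=\mathsf c\,\pi^{1-q},\qquad a_*=(d/\mathsf b)^{1/q}.$$

**Theorem 4 (thick points).** In setting (a), almost surely $\max_{z\in\mathbb H}\Theta(z)=a_*$, and
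$$\dim_{\rm H}\{z\in\mathbb H:\Theta(z)\ge a\}=d-\mathsf b\,a^q\qquad\text{for all }0<a\le a_* .$$

We do not compute the numerical value of $\mathsf F$.

### Outline

The difficulty is locality. A curve of length $t$ can pass between two regions on the order of $t^{1/p}$ times without changing the order of its cost. The domain Markov property therefore does not decouple the regions.

We prove instead that the free energy does not depend on the domain, as long as the domain contains the support of $f$ (Theorem 4.2). If shrinking the domain lowered the free energy, we could gain by cutting a curve at the boundary and pulling the new endpoints apart. With three curves, two endpoints can then be rejoined at negligible cost, which gives a contradiction. Section 3 constructs these operations and Section 4 carries out the argument.

Domain independence allows us to move and rescale different parts of $f$ separately. Theorem 1 then follows by tiling and packing squares (Sections 5 and 6).

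## 2. Notation and quoted results

In setting (a), write
$$\Lambda_L(f)=L^{-2}\log\mathbb E\,e^{L^d\mu(f)} .$$
This functional is convex and increasing, and $\Lambda_L(a^df)=a^2\Lambda_{aL}(f)$. Put $h=(6-\kappa)/2\kappa$ and $\beta=8/\kappa-1$.

**Natural length** [LR]. The length measure of a curve segment is a deterministic function of the segment. It is additive along the curve and independent of orientation. For a conformal map $g$, put $g_*f=(f|g'|^{-d})\circ g^{-1}$. Then $\mu_{g(\gamma)}(g_*f)=\mu_\gamma(f)$. Note that $g_*$ also preserves $\int f_+^{2/d}\,dA$.

**Zhan's bounds** [Z1, Theorems 1.1 and 1.3, Lemma 3.1]. For bounded $E\subset\mathbb H$, the variable $Y=\mu(E)/(\operatorname{diam}E)^d$ satisfies $\mathbb E e^{cY^q}\le C$, with constants depending only on $\kappa$. The same holds for $Y=r^{-d}\mu(B(z,r))$ in any simply connected domain containing $B(z,4r)$. By Jensen's and Young's inequalities, any such variables $Y_j$ and numbers $b_j\ge0$ satisfy
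$$\log\mathbb E\exp\Big(L^d\sum b_jY_j\Big)\le C+CL^2\Big(\sum b_j\Big)^{2/d}.\tag{2.1}$$
The lower tail bound in the introduction gives $\liminf_L\Lambda_L(\mathbf 1_B)>0$ for every disk $B\Subset\mathbb H$.

**Standard facts about SLE.**

- SLE is reversible [Z6, MS].
- In setting (a), the curve hits $B(1,r)$ with probability at most $Cr^\beta$ [AK]. For $z$ in a compact subset of $\mathbb H$, it hits $B(z,r)$ with probability at most $Cr^p$ [LR].
- With positive probability, SLE follows a given simple arc to any given precision. For $\kappa>4$ it can also be made to hit a prescribed boundary interval at the end of the arc [MW, Lemmas 2.3 and 2.5], [GMQ, Appendix A.1].
- Until $u$ is swallowed, SLE from $v$ to $u$ has density
$$g_t'(u)^h\,\big(|v-u|/|W_t-g_t(u)|\big)^{2h}\tag{2.2}$$
with respect to SLE from $v$ to $\infty$ [SW]. Here $g_t$ is the Loewner map and $W$ is the driving function.

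**Multiple SLE.** Let $H_\Omega(a,b)$ be the boundary Poisson kernel, normalized by $H_{\mathbb H}(a,b)=|a-b|^{-2}$. It increases with $\Omega$.

Let $x=(x_1<\dots<x_{2k})$, and let $\alpha$ be a planar pairing of these marked points. The measure $\mathfrak m_\alpha^x$ on $k$-tuples of curves, called chords, is defined by drawing the chords one at a time. The chord for a link $\{a,b\}$ is an SLE in the component $\Omega$ of the complement of the earlier chords that has $a,b$ on its boundary. It receives the weight $H_\Omega(a,b)^h$, or zero if there is no such component.

This measure does not depend on the order or orientation of the chords [KL, W, Z4]. Its total mass is finite, positive and smooth in $x$ [PW, W, AHSY]. For two links $\{a,u\},\{v,b\}$ with $a<u<v<b$, the mass is a constant times
$$H(a,u)^hH(v,b)^h\,\chi^{2/\kappa}\,{}_2F_1\!\left(\tfrac4\kappa,1-\tfrac4\kappa;\tfrac8\kappa;\chi\right),\qquad \chi=\frac{(v-u)(b-a)}{(v-a)(b-u)}.\tag{2.3}$$
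The hypergeometric factor is continuous and positive on $[0,1]$. For several chords, $\mu$ denotes the sum of their length measures.

Drawing the chord from $x_i$ first and using (2.2) gives the following rule.

**Growth rule.** Run an ordinary SLE from $x_i$ to $\infty$, and let $T$ be the first time another marked point is swallowed. Put
$$X_t=(g_t(x_1),\dots,W_t,\dots,g_t(x_{2k})),\qquad J_t=\prod_{j\ne i}g_t'(x_j)^h.$$
Let $\sigma$ be a bounded stopping time. The restriction of $\mathfrak m^x_\alpha$ to $\{\sigma<T\}$ is obtained by weighting this initial segment by $J_\sigma\mathbf 1_{\{\sigma<T\}}$ and continuing with the image under $g_\sigma^{-1}$ of a sample from $\mathfrak m_\alpha^{X_\sigma}$.

## 3. Cutting and joining weighted chords

In this section $k\le3$, apart from some auxiliary small chords. The configuration $x$ ranges over a bounded set, on which constants may depend, and $L$ is large. Put
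$$\operatorname{sep}(x)=1\wedge\min_i(x_{i+1}-x_i),\qquad Z_\alpha(x;\Phi)=\int\Phi\,d\mathfrak m^x_\alpha .$$
If $g$ is the hydrodynamically normalized map removing a hull, let $\Phi^g$ denote $\Phi$ evaluated on the preimages of the chords under $g$.

Fix a compact set $K\subset\mathbb H$ and a large constant $A$. An **$L$-weight** is a measurable function $\Phi>0$ of $\mu|_K$ with two properties.

- **(W1)** $\Phi$ is nondecreasing. Adding a measure of mass at most $2L^{-d}$ increases $\log\Phi$ by at most $A$.
- **(W2)** Each $Z_\alpha(\cdot\,;\Phi)$ is locally bounded. For hulls of half-plane capacity $t\le1/A$,
$$|\log Z_\alpha(x;\Phi^g)-\log Z_\alpha(x;\Phi)|\le At\,(L^2+1/\operatorname{sep}(x)).$$

We require (W2) on every bounded set of configurations, with $A$ depending on that set. Constants below may depend on $K$ and $A$, but not on $L$ or otherwise on $\Phi$.

### 3.1 Moving the endpoints

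**Lemma 3.1 (Harnack inequality).** For an $L$-weight $\Phi$, the function $Z=Z_\alpha(\cdot\,;\Phi)$ is continuous, and
$$\Big|\log\frac{Z(x)}{Z(x')}\Big|\le C\Big(1+L|x-x'|+\log\Big(1+\frac{|x-x'|}{\operatorname{sep}(x)\wedge\operatorname{sep}(x')}\Big)\Big).$$

*Proof.* The regularity argument follows [D, PW]. The process $X_t$, weighted by $J_t$, has generator
$$\mathcal A_i=\frac\kappa2\partial_i^2+\sum_{j\ne i}\Big(\frac{2}{x_j-x_i}\partial_j-\frac{2h}{(x_j-x_i)^2}\Big).$$
Work in a small ball of configurations. Cut off $Z$ and the lower order coefficients outside a larger ball, and let $P_t$ be the resulting Feynman–Kac semigroup. The process leaves the larger ball by time $t$ with probability $o(t)$. The growth rule and (W2) therefore give, uniformly in the small ball,
$$|P_tZ-Z|\le Ct\,(L^2+1/\operatorname{sep})\,Z+o(t).\tag{3.1}$$

Integrate against a test function, pass to the adjoint semigroup, and let $t\to0$. This gives $|\mathcal A_iZ|\le C(L^2+1/\operatorname{sep})Z$ in distributions. The operator $\sum_i\mathcal A_i$ is elliptic. Hence $Z$ agrees almost everywhere with a continuous function $\widetilde Z$ that lies in $W^{2,s}_{\rm loc}$ for all $s<\infty$.

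The iterated brackets of $\partial_i$ with the drift are multiples of $\sum_{j\ne i}(x_j-x_i)^{-m}\partial_j$, $m\ge2$. Together with $\partial_i$ they span $\mathbb R^{2k}$, by the Vandermonde determinant. By Hörmander's theorem $P_t$ has a density, so $P_tZ=P_t\widetilde Z$. Letting $t\to0$ in (3.1) gives $Z=\widetilde Z$ everywhere.

The elliptic Harnack inequality [GT, Theorem 8.20] now bounds the oscillation of $\log Z$ by $C$ on balls of radius $c(L^{-1}\wedge\operatorname{sep})$. Chain such balls along the following path: increase all gaps of $x$ by $|x-x'|$, translate by $x'-x$, and decrease the gaps again. ∎

### 3.2 Clearing a neighborhood of a boundary point

**Lemma 3.2 (isolation).** There are $M_0,\eta_0>0$ with the following property. Let $y\in\mathbb R$, $\eta\le\eta_0$, $\operatorname{sep}(x)\ge\eta$ and $j\in\{0,1,2\}$. Suppose that the marked points in $B(y,M_0\eta)$ are:

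- none, if $j=0$;
- the point $y$, if $j=1$;
- the points $y\pm\eta$, not linked to each other, if $j=2$.

Let $\mathcal I$ be the event that the chords avoid $B(y,2\eta)$, except for $j$ initial segments that start at these points and stay in $B(y,M_0\eta)$. Then every $L$-weight satisfies
$$Z_\alpha(x;\Phi\mathbf 1_{\mathcal I})\ge c\,e^{-CL^2\eta^2}Z_\alpha(x;\Phi).$$

*Proof. Step 1: initial segments.* Let $B$ be a large number. If $j=1$, grow the chord from $y$ along a vertical segment of length $B\eta$. If $j=2$, grow the two chords successively along segments of length $B\eta$ that lean away from each other at $45^\circ$. Restrict to the event that the segments are followed closely. Let $g$ remove the resulting hull, and let $x'$ be the new marked points.

The part of $B(y,2\eta)$ in the remaining domain is cut off from $\infty$ by $j+1$ arcs of $\partial B(y,3\eta)$. Rescale by $1/(B\eta)$. As $B\to\infty$ and the precision improves, the hull tends to a slit or a V. By Beurling's estimate, the images of the arcs shrink to the $j+1$ images of its base point. These are distinct from each other and from the images of the tips.

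We can therefore fix $B$, the precision, and $j+1$ deterministic disks $B_l=B(y_l,r_l)$ with these properties:

- the numbers $y_l-y$ and $r_l$ are fixed real multiples of $\eta$;
- the closure of the image under $g$ of the remaining part of $B(y,2\eta)$ lies in $\bigcup B_l$;
- the disks $B(y_l,4r_l)$ are disjoint and contain no point of $x'$.

For $j=0$, take $g$ to be the identity and use the single disk $B(y,3\eta)$. Choose $M_0$ so large that the whole construction is far from the other marked points.

By scaling, the event just described has a fixed positive probability for the ordinary SLEs in the growth rule. The factors $J$ are bounded above and below on it.

*Step 2: small chords as barriers.* For each $l$, add a link with endpoints $y_l\pm2r_l$ if $\kappa\le6$, and $y_l\pm r_l/2$ if $\kappa>6$. Let $\mathcal N$ be the event that each new chord stays in $B(y_l,3r_l)$ and that its filled hull contains $B_l\cap\mathbb H$. This event has positive mass. For $\kappa>6$, the chord achieves it by hitting $\mathbb R$ on both sides of $B_l$.

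We integrate $\Phi^g\mathbf 1_{\mathcal N}$ for the enlarged system in two orders.

First draw the small chords first. The event $\mathcal N$ has mass $c\eta^{-2h(j+1)}$. All the hulls removed so far have total capacity $O(\eta^2)$. The marked points have moved by $O(\eta)$, their separation is at least $c\eta$, and the derivatives at them are of order one. By (W2) and Lemma 3.1, the integral is at least
$$c\,\eta^{-2h(j+1)}e^{-CL^2\eta^2}Z_\alpha(x;\Phi).$$
This order also shows that on $\mathcal N$ the original chords avoid every $B_l$.

Now draw the small chords last. The $l$-th one has mass at most $H_{\Omega_l}^h$, where $\Omega_l$ is its domain. We have $H_{\Omega_l}^h\le C\eta^{-2h}$. For $h\ge0$ this holds because $\Omega_l\subset\mathbb H$. For $h<0$ it holds because $\Omega_l\supset B_l\cap\mathbb H$. The integral is therefore at most
$$C\eta^{-2h(j+1)}Z_\alpha\big(x';\Phi^g\mathbf 1\{\text{the chords avoid }\textstyle\bigcup B_l\}\big).$$
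Compare the two bounds and integrate over the segments of Step 1. ∎

### 3.3 Joining two chords

Suppose that $\alpha$ contains links $\{a,u\}$ and $\{v,b\}$, where $u=y-\eta$ and $v=y+\eta$ are neighbors. Let $\alpha'$ be obtained by replacing these links with $\{a,b\}$, and let $x'$ be $x$ without $u,v$.

For integers $m,n\ge0$, define the **$(m,n)$-exploration** of either system as follows.

1. Draw all chords not ending at $a$ or $b$.
2. Draw from $a$ until this segment has length $mL^{-d}$ in $K$.
3. Draw from $b$ until this segment has length $nL^{-d}$ in $K$.

Let $a',b'$ be the tips. Let $\mathcal G_{m,n}$ be the event that both lengths are reached, the drawn set avoids $B(y,2\eta)$, and $a',u,v,b'$ are distinct prime ends of one component $\Omega$ of its complement. Let $\chi$ be their cross-ratio in $\Omega$, as in (2.3).

**Lemma 3.3 (switching).** On $\mathcal G_{m,n}$, the distribution of the drawn curves under $\mathfrak m^x_\alpha$ has a density with respect to their distribution under $\mathfrak m_{\alpha'}^{x'}$. This density is comparable to $\eta^{-2h}\chi^\beta$, with constants depending only on $\kappa$.

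*Proof.* Let $\mathcal R$ be the two-chord mass (2.3) in the current domain, divided by $H(a',b')^h$. The derivative factors at the tips cancel, so this ratio is well defined.

After stage 1, the density is $\mathcal R$ by the definition of the measures. Map $b$ to $\infty$ and apply the growth rule at $a$. This shows that the density is still $\mathcal R$ after stage 2, provided the four points have not been separated. What remains is a two-chord system in one case and an ordinary SLE in the other. By reversibility and independence of the order, the same argument applies from $b$.

By (2.3) and the identity $\beta=2h+2/\kappa$,
$$\mathcal R\asymp H_\Omega(u,v)^h\,\chi^\beta(1-\chi)^{-2h}.$$
Since $B(y,2\eta)\cap\mathbb H\subset\Omega\subset\mathbb H$, we have $H_\Omega(u,v)\asymp\eta^{-2}$. The extremal distance between $[u,v]$ and the opposite boundary arc is at least $(\log2)/\pi$. Hence $\chi\le1-c$. ∎

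Put $N=1+L^d\mu(K)$.

**Lemma 3.4 (joining).** In the situation $j=2$ of Lemma 3.2, with $\eta\le1/L$,
$$Z_\alpha(x;\Phi)\le C\eta^{-2h}Z_{\alpha'}(x';\Phi N^2).$$

*Proof.* By Lemma 3.2 we may restrict to $\mathcal I$. Let $m$ and $n$ be the integer parts of $L^d$ times the lengths in $K$ of the two chords.

The $(m,n)$-exploration stops before the exceptional segments near $y$, so it avoids $B(y,2\eta)$. The two chords continue to $u$ and $v$, which lie on the boundary of the same component. Thus $\mathcal G_{m,n}$ holds. The undrawn length in $K$ is at most $2L^{-d}$.

Write $\Phi_{m,n}$ for the weight of the drawn curves. By (W1) and Lemma 3.3,
$$Z_\alpha(x;\Phi)\le C\sum_{m,n}\int_{\mathcal G_{m,n}}\Phi_{m,n}\,d\mathfrak m_\alpha^x\le C\eta^{-2h}\sum_{m,n}\int_{\mathcal G_{m,n}}\Phi\,d\mathfrak m_{\alpha'}^{x'}.$$
At most $N^2$ of the events $\mathcal G_{m,n}$ occur simultaneously. ∎

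### 3.4 Exponential weights

**Lemma 3.5.** The total mass of $\mathfrak m_\alpha^x$ lies between $c\operatorname{sep}(x)^C$ and $C\operatorname{sep}(x)^{-C}$. For every compact $K_0\subset\mathbb H$,
$$\mathfrak m_\alpha^x\{\mu(K_0)\ge t\}\le C\operatorname{sep}(x)^{-C}e^{-ct^q}.$$

*Proof.* The first assertion is Lemma 3.1 with $\Phi=1$ and $L$ fixed.

For the second, write $t=L^p$ with $L$ large. For $0\le s\le1$, let $K_s$ be the closed $s\delta$-neighborhood of $K_0$, where $\delta$ is chosen so that $K=K_1\subset\mathbb H$. Put
$$S=1\wedge\inf\{s\in[0,1]:e^s\mu(K_s)\ge L^p\},\qquad \Phi=e^{-L^2S}.$$
Adding mass $2L^{-d}$ changes $S$ by $O(L^{-2})$. A map removing a hull of capacity $\tau$ moves points near $K$ by $O(\tau)$ and has derivative $1+O(\tau)$ there. It therefore changes $S$ by $O(\tau)$. So $\Phi$ is an $L$-weight, and
$$\mathbf 1\{\mu(K_0)\ge L^p\}\le\Phi\le e^{-L^2}+\mathbf 1\{\mu(K_1)\ge L^p/e\}.$$

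If $k=1$, move $x$ to a fixed configuration by Lemma 3.1, at cost $e^{CL}\operatorname{sep}(x)^{-C}$. At that configuration, Zhan's bound gives $Z(\cdot\,;\Phi)\le Ce^{-cL^2}$.

If $k\ge2$, some two neighbors are not linked to each other. Move them to distance $2/L$, move the other points to fixed positions, and apply Lemma 3.4. This gives
$$Z_\alpha(x;\Phi)\le e^{CL}\operatorname{sep}(x)^{-C}Z_{\alpha'}(x';\Phi N^2).$$
By induction on $k$, applied to $K_1$, the last factor is at most $Ce^{-cL^2}$. ∎

For $f\ge0$, write $Z_\alpha(x;f)$ for $Z_\alpha(x;e^{L^d\mu(f)})$. Write $\langle\cdot\rangle_f$ for expectation under the corresponding normalized measure. If $f$ is bounded and supported in $K$, Lemma 3.5 gives
$$\log\langle e^N\rangle_f\le C\big(L^2+\log(1/\operatorname{sep}(x))\big).$$
Consequently
$$\langle N^2\rangle_f^{1/2}\le C\big(L^2+\log(1/\operatorname{sep}(x))\big).\tag{3.2}$$
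The right side of (3.2) is therefore a Lipschitz constant for $f\mapsto\log Z_\alpha(x;f)$ in the supremum norm. In the same way, by (2.1), the functionals $\Lambda_L$ are uniformly Lipschitz on bounded sets of nonnegative functions supported in $K$.

Call a family of nonnegative functions **bounded** if it is bounded in $C^1$ and its supports lie in a fixed compact subset of $\mathbb H$. For such functions and hulls of capacity $t$, we have $\|g_*f-f\|_\infty=O(t)$. Hence $e^{L^d\mu(f)}$ is an $L$-weight, uniformly over the family.

**Proposition 3.6.** Uniformly for $f$ in a bounded family,
$$|\log Z_\alpha(x;f)-L^2\Lambda_L(f)|\le C\big(L+\log(1/\operatorname{sep}(x))\big).$$
Also, $\Lambda_L(\psi_*f)-\Lambda_L(f)=O(1/L)$ for each Möbius automorphism $\psi$ of $\mathbb H$.

*Proof.* For one chord, send both pairs of endpoints being compared into a bounded set by a common Möbius map, and apply Lemma 3.1. This also proves the last assertion.

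For more chords, the upper bound follows by induction from Lemmas 3.1 and 3.4 and (3.2).

For the lower bound, choose a link between neighbors and move its endpoints to $y\pm1/L$, away from the other points. Draw this chord first and require it to stay in $B(y,2/L)$. By (W2) and Lemma 3.1, the partition function is at least $cL^{2h}$ times the one with this link deleted. Now use induction. ∎

### 3.5 Cutting a chord

**Lemma 3.7 (cutting).** Let $f$ lie in a bounded family and let $\eta=1/L$. Let $(\alpha',x')$ have at most two chords, with $\operatorname{sep}(x')\ge\eta$ and no marked point in $B(0,M_0\eta)$. Put $x=x'\cup\{-\eta,\eta\}$. Then for some pairing $\alpha$, obtained by splitting a link $\{a,b\}$ into $\{a,-\eta\}$ and $\{\eta,b\}$,
$$Z_\alpha(x;f)\ge L^{-C}Z_{\alpha'}(x';f).$$

*Proof.* By Lemma 3.2 and (3.2), a fixed fraction of $Z_{\alpha'}(x';f)$ comes from configurations that avoid $B(0,2\eta)$ and have $N\le L^3$. Consider such a configuration.

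We first cover the chords by short pieces. Suppose a chord has length $\ell L^{-d}$ in $K$. The pieces left undrawn by its $(m,n)$-explorations with $m+n=(\lceil\ell\rceil-2)_+$ cover the chord. Each has length at most $2L^{-d}$ in $K$.

Brownian motion from $i\eta$ hits the chords no later than $\mathbb R$ with probability at least $cL^{-2}$. Indeed, it does so whenever it exits $\mathbb H$ through a boundary arc that some chord separates from $0$. So one of the pieces has harmonic measure at least $L^{-6}$ from $i\eta$ in the complement of the chords. Call such a piece *visible*.

Fix a chord and $(m,n)$, and condition on the drawn curves, assuming that they avoid $B(0,2\eta)$. The remaining piece is an SLE from $a'$ to $b'$ in a domain $\Omega$.

If $i\eta\notin\Omega$, the piece is almost surely not visible. The Brownian exit point is then independent of the piece, and SLE almost surely misses a given boundary point other than its endpoints. (The prime ends over one point form a set of capacity zero, to which the boundary estimate applies.)

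If $i\eta\in\Omega$, then $\mathcal G_{m,n}$ holds. Map $(\Omega,a',b')$ to $(\mathbb H,0,\infty)$ so that $i\eta$ goes to $e^{i\theta}$. A visible piece must come within distance $CL^6\sin\theta$ of $1$ or $-1$. This has probability at most $C(L^6\sin\theta)^\beta$.

The interval $[-\eta,\eta]$ has harmonic measure between $c$ and $1/2$ from $i\eta$. Writing the cross-ratio in the unit disk, with $i\eta$ sent to $0$, gives $\sin\theta\le C\chi$.

Summing over the chords and over $m,n\le L^3$, we obtain
$$Z_{\alpha'}(x';f)\le L^C\sum\int_{\mathcal G_{m,n}}\Phi_{m,n}\,\chi^\beta\,d\mathfrak m_{\alpha'}^{x'} .$$
By Lemma 3.3 and the monotonicity of the weight, each integral is at most $L^CZ_\alpha(x;f)$ for the corresponding pairing $\alpha$. ∎

## 4. The free energy does not depend on the domain

By the uniform Lipschitz bound, every sequence $L\to\infty$ has a subsequence along which $\Lambda_L(f)$ converges for all nonnegative $f\in C_c(\mathbb H)$. Fix such a subsequence and call the limit $\Lambda$. It is Möbius invariant by Proposition 3.6.

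**Proposition 4.1.** Let $f\ge0$ be smooth and compactly supported in $\mathbb H$. Let $(g_t)_{t\le t_1}$ be a Loewner chain with continuous driving function $\xi$, whose hulls avoid $\operatorname{supp}f$. Then $\Lambda((g_t)_*f)$ is constant in $t$.

*Proof.* The path $f_t=(g_t)_*f$ is $C^1$ in the supremum norm. Its derivative is $\mathcal D_{\xi_t}f_t$, where
$$\mathcal D_\xi f=-V_\xi\cdot\nabla f-d\,(\operatorname{Re}V_\xi')f,\qquad V_\xi(z)=\frac2{z-\xi}.$$
So $t\mapsto\Lambda(f_t)$ is Lipschitz. It suffices to rule out a derivative $-P\ne0$ at an interior time $t$. Translate so that $\xi_t=0$, and rename $f=f_t$.

*Step 1: the effect of a short Loewner flow.* We claim that there is $r\in(0,1/10)$ with the following property for large $L$ in the subsequence. Let $\tilde g_s$ be any Loewner chain driven in $[-r,r]$, and put $\tilde f_s=(\tilde g_s)_*f$. If $s\le L^{-1/2}$, the marked points lie in $[-2,2]$, and $\operatorname{sep}(x)\ge1/L$, then
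$$\big|\log Z_\alpha(x;\tilde f_s)-\log Z_\alpha(x;f)+PL^2s\big|\le\tfrac12|P|L^2s.\tag{4.1}$$

For fixed small $u$, Jensen's inequality gives
$$L^{-2}\log\frac{Z_\alpha(x;f_{t+u})}{Z_\alpha(x;\tilde f_s)}\ge L^{-p}\big\langle\mu(f_{t+u}-\tilde f_s)\big\rangle_{\tilde f_s}.$$
By Proposition 3.6, the left side tends uniformly to $\Lambda(f_{t+u})-\Lambda(f)=-Pu+o(u)$. By (3.2), the right side equals
$$uL^{-p}\langle\mu(\mathcal D_0f)\rangle_{\tilde f_s}+o(u)+O(s).$$
Using both signs of $u$, we conclude that $L^{-p}\langle\mu(\mathcal D_0f)\rangle_{\tilde f_s}\to-P$ uniformly.

The $s$-derivative of $\log Z_\alpha(x;\tilde f_s)$ is $L^d\langle\mu(\partial_s\tilde f_s)\rangle_{\tilde f_s}$, and $\|\partial_s\tilde f_s-\mathcal D_0f\|_\infty\le C(r+s)$. So (4.1) holds if $r$ is small.

*Step 2: the case $P<0$.* Take one chord with endpoints $x=(0,1)$, and grow it from $0$ for time $L^{-1/2}$. The driving function stays in $[-r,r]$ with probability tending to one. The growth rule, (4.1) and Lemma 3.1 give
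$$Z(x;f)\ge c\exp\big(\tfrac12|P|L^{3/2}-CL\big)Z(x;f),$$
which is impossible for large $L$.

*Step 3: the case $P>0$; cutting and joining.* Fix $\varepsilon\ll r$. In the rest of the proof, $c$ and $C$ do not depend on $\varepsilon$, and $L$ is large depending on $\varepsilon$.

Let $\mathbf M$ be the maximum of $Z_{\alpha'}(x';f)$ over all two-chord systems whose marked points lie in
$$\{\pm(r+j\varepsilon):j=1,2,3,4\}.$$
Let $(\alpha',x^*)$ attain it, and let $\alpha$ be the three-chord pairing provided by Lemma 3.7. For $-r\le u<v\le r$, put
$$U(u,v)=(v-u)^{2h}Z_\alpha(x^*\cup\{u,v\};f),\qquad \mathbf S=\mathbf M\vee\max_{v-u\ge2/L}U(u,v).$$
Lemma 3.7 says that
$$U(-1/L,1/L)\ge L^{-C}\mathbf M.\tag{4.2}$$

Suppose next that $v-u\ge2/L$ and that both $u$ and $v$ are within $\varepsilon$ of $\{-r,r\}$. The six marked points then form two clusters, one of which contains three consecutive points. Among these three, some two neighbors are not linked to each other.

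Move the points by $O(\varepsilon)$ so that these neighbors are at distance $2/L$ and all other gaps are at least $\varepsilon$. Join the neighbors. Then move the remaining four points by $O(\varepsilon)$ to positions allowed in the definition of $\mathbf M$. Lemmas 3.1 and 3.4 and (3.2) give
$$U(u,v)\le e^{C\varepsilon L}\mathbf M.\tag{4.3}$$

*Step 4: pulling an endpoint.* We show that
$$U(u,v)\le L^Ce^{-caL}\,\mathbf S\qquad\text{if }a:=r-|v|\ge\varepsilon .\tag{4.4}$$
The same proof applies with $a=r-|u|$.

Grow the chord from $v$ until
$$\sigma=L^{-1/2}\wedge\inf\{s:|W_s-v|=a/2\},$$
and denote the Loewner maps by $\tilde g_s$. The points of $x^*$ are not swallowed. They move at speed at most $4/a$, and the derivatives at them tend to one.

Let $T_u$ be the swallowing time of $u$. The event $\{T_u\le\sigma\}$ has zero mass under the three-chord measure, since it would separate $u$ from its partner in $x^*$. The point $u_s=\tilde g_s(u)$ moves left, at speed at most $4/a$ once it is below $-r$.

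On $\{\sigma<T_u\}$ we claim that
$$(W_\sigma-u_\sigma)^{2h}Z_\alpha(X_\sigma;\tilde f_\sigma)\le L^Ce^{-PL^2\sigma/3}\,\mathbf S.$$
If $W_\sigma-u_\sigma\ge2/L$, apply (4.1). Then use Lemma 3.1 to move the four outer points back to $x^*$, and to move $u_\sigma$ to $-r$ if it is below $-r$. This costs $L^Ce^{CL\sigma/a}$, which is absorbed in the stated bound. If $W_\sigma-u_\sigma<2/L$, first apply Lemma 3.4 with the function $\tilde f_\sigma$, together with (3.2). Then apply (4.1) and Lemma 3.1 to the resulting two-chord system.

Combine this claim with the growth rule. The factors involving $u$ form exactly the density (2.2). Hence
$$U(u,v)\le L^C\,\mathbf S\;\mathbb E'\big[e^{-PL^2\sigma/3};\,\sigma<T_u\big],\tag{4.5}$$
where $\mathbb E'$ refers to ordinary SLE from $v$ to $u$.

Let $\theta$ be the first time at which $W$ has moved by $1/L$. We claim that, uniformly in $v-u$,
$$\mathbb E'\big[e^{-PL^2\theta/3};\,\theta<T_u\big]\le1-c.\tag{4.6}$$
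By scaling, take $L=1$. The variable $\sup_{s<T_u}|W_s-v|$ is finite and scales linearly with $v-u$. So $\mathbb P'\{\theta<T_u\}\le1/2$ when $v-u$ is below some $\delta_0>0$. When $v-u\ge\delta_0$, the drifts of $W_s$ and $u_s$ are bounded until the gap falls to $\delta_0/2$. Hence $\theta\wedge T_u$ exceeds a fixed positive constant with probability at least $1/2$. This proves (4.6).

By the strong Markov property of $(W_s,u_s)$, we may iterate (4.6) $\lfloor aL/2\rfloor$ times. The expectation in (4.5) is therefore at most $e^{-PL^{3/2}/3}+Ce^{-caL}$. This proves (4.4).

*Step 5: the contradiction.* By (4.4), either $\mathbf S=\mathbf M$, or $\mathbf S$ is attained with both $u$ and $v$ within $\varepsilon$ of $\{-r,r\}$. By (4.3), $\mathbf S\le e^{C\varepsilon L}\mathbf M$ in both cases. Now (4.2) and (4.4) give
$$L^{-C}\mathbf M\le U(-1/L,1/L)\le L^Ce^{-crL+C\varepsilon L}\mathbf M .$$
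This is false for small $\varepsilon$ and large $L$. ∎

**Theorem 4.2 (invariance).** Let $f\in C_c(\mathbb H)$ be nonnegative. Then $\Lambda_L(\psi_*f)-\Lambda_L(f)\to0$ as $L\to\infty$ in each of the following cases.

1. The map $\psi$ is univalent from a simply connected neighborhood of $\operatorname{supp}f$ in $\mathbb H$ into $\mathbb H$.
2. The function $f$ is supported in finitely many disjoint closed squares in $\mathbb H$. On each square, $\psi$ is a translation composed with a dilation, and the image squares are disjoint subsets of $\mathbb H$.

*Proof.* It suffices to prove that $\Lambda(\psi_*f)=\Lambda(f)$ for each subsequential limit $\Lambda$. By continuity, Proposition 4.1 extends to continuous $f$.

Let $D\Subset\mathbb H$ be a piecewise smooth Jordan domain containing $\operatorname{supp}f$. Draw a slit from $\mathbb R$ to $\partial D$ and then along $\partial D$. As the slit closes, its complement converges to $D$ in the Carathéodory sense, seen from any point of $D$. Proposition 4.1, Möbius invariance and continuity give $\Lambda(\varphi_*f)=\Lambda(f)$ for every conformal map $\varphi$ of $D$ onto $\mathbb H$. Applying this to both $D$ and $\psi(D)$ proves case 1.

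For case 2, join the squares in a chain by disjoint smooth arcs that meet their sides perpendicularly. Let $E$ be the union of the squares and the arcs. Join the image squares by arcs attached at the corresponding points. Extend $\psi$ smoothly along the arcs to a bi-Lipschitz map of $E$.

The complement of $E$ is connected. By Mergelyan's theorem, $d\psi/dz$ is a uniform limit of polynomials on $E$. Integrating gives polynomials $\psi_n\to\psi$ for which the Lipschitz constant of $\psi_n-\psi$ on $E$ tends to zero.

For large $n$, the map $\psi_n$ is injective on $E$ and has nonzero derivative there. It is therefore univalent on a Jordan neighborhood of $E$. Case 1 applies to $\psi_n$, and $(\psi_n)_*f\to\psi_*f$ uniformly. ∎

## 5. Tiling

Let $\mu^R$ be the length measure of the curve stopped when it first leaves $B(0,R)$.

**Lemma 5.1.** Given a bounded family and $\varepsilon>0$, there is $R$ such that, for all large $L$ and all $f$ in the family,
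$$\mathbb E\,e^{L^d\mu^R(f)}\ge e^{L^2(\Lambda_L(f)-\varepsilon)}.$$

*Proof.* Send the starting point to $1$ and the target to $0$ by a Möbius map. Apply Lemma 3.2 with $j=1$, $y=0$ and a small fixed $\eta$. On $\mathcal I$, the curve does not return to the support after it first enters $B(0,2\eta)$. ∎

**Lemma 5.2.** There is an absolute constant $M\ge10$ with the following property. Let $\varphi$ map $(\Omega,a,b)$ conformally onto $(\mathbb H,0,\infty)$. Suppose that $a$ is joined to $z$ by a path in $\Omega\cap B(w,\rho)$, and that $z'$ is joined to $b$ by a path in $\Omega\setminus B(w,M\rho)$. Then $|\varphi(z')|\ge2|\varphi(z)|$. Moreover, $\sin\arg\varphi(z)$ and $\sin\arg\varphi(z')$ are bounded below in terms of the hyperbolic distance between $z$ and $z'$.

*Proof.* The extremal distance between the two paths is at least $(\log M)/2\pi$. Suppose $|\varphi(z')|<2|\varphi(z)|$. Then their images have diameter at least $|\varphi(z)|$ and are at distance at most $3|\varphi(z)|$. Their extremal distance in $\mathbb H$ is then bounded by an absolute constant, which is impossible for large $M$.

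It follows that $|\varphi(z)|$ and $|\varphi(z')|$ are at most $2|\varphi(z')-\varphi(z)|$. This difference is bounded by a multiple of either imaginary part, where the multiple depends only on the hyperbolic distance. ∎

Let $\mathcal B$ be the set of smooth functions $0\le f\le1$ with compact support in $(0,1)\times(1,2)$. Define
$$\mathsf F=\sup_{f\in\mathcal B}\limsup_{L\to\infty}\Lambda_L(f).\tag{5.1}$$
Zhan's bounds give $0<\mathsf F<\infty$.

A **chain** is a sequence $Q_1,Q_2,\dots$ of distinct closed squares of a square grid in $\overline{\mathbb H}$ in which consecutive squares share a side. We require that the bottom side of $Q_1$ be centered at $0$ and that the sequence eventually go straight up.

**Lemma 5.3.** Let $f\in\mathcal B$ and $\varepsilon>0$. There are $\ell_0,c>0$ such that the following holds. Put $G(\ell)=e^{\ell^2(\Lambda_\ell(f)-\varepsilon)}$ for $\ell\ge\ell_0$, and $G(\ell)=c$ for $\ell<\ell_0$. For every chain of side $s$ and all $a_1,\dots,a_n\ge0$,
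$$\mathbb E\exp\Big(\sum_{k\le n}a_k^d\,\mu(Q_k^\circ)\Big)\ge\prod_{k\le n}G(a_ks).$$

*Proof.* In each square, we make the curve draw a chamber with a narrow exit and then let it run freely until it reaches the exit.

By scaling, take $s=1$. Choose $r>0$ so that $Mr<1/100$ and $\operatorname{supp}f$ is at distance more than $5Mr$ from the boundary of its square. We use the following notation.

- $f_k$ is the translate of $f$ to $Q_k$, and $o_k$ is the center of $Q_k$.
- $w_k$ is the midpoint of the side through which the chain enters $Q_k$.
- $z_k\in Q_k$ is the point at distance $r$ from $w_k$ along the inward normal.
- $F_k$ is the interior of $\bigcup_{l\ge k}Q_l$.

Say that the curve is *ready at $k$* if its remaining domain $\Omega$ contains $F_k$ and its tip is joined to $z_k$ within $\Omega\cap B(w_k,2r)$. At time zero it is ready at $1$.

Suppose that the curve is ready at $k$ at some stopping time. We construct a later stopping time such that the length measure $\mu'$ of the intervening segment satisfies
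$$\mathbb E\big[e^{\ell^d\mu'(f_k)};\ \text{ready at }k+1\ \big|\ \text{past}\big]\ge G(\ell).\tag{5.2}$$
The lemma follows by iterating (5.2). There are only finitely many choices of entry and exit sides, so we may fix one.

*The chamber.* Let $Q'\subset Q_k$ be the rectangle at distance $r/2$ from the exit side and $3Mr$ from the other sides. Let $m$ be the midpoint of its side facing the exit. The *gap* is the segment of $\partial Q'$ of length $\varrho\ll r$ centered at $m$. The *axis* is the segment $[o_k,z_{k+1}]$.

Choose a simple polygonal arc $\pi\subset Q_k^\circ$ that avoids the axis and has three parts.

1. It runs from $z_k$, outside $Q'$, to one endpoint of the gap.
2. It follows $\partial Q'$ the long way round to the other endpoint. We call this part the *wall*.
3. It enters $Q'$ for a distance $r$, leaning away from the axis at $45^\circ$, and ends at a point $e$.

*Drawing the chamber.* Map $\Omega$ onto $\mathbb H$ by $\varphi$, sending the tip to $0$, fixing $\infty$, and with $|\varphi(z_k)|=1$. By Lemma 5.2, $|\varphi|\ge2$ on $F_k\setminus\overline B(w_k,2Mr)$, and $\operatorname{Im}\varphi(z_k)$ is bounded below. So the restrictions of $\varphi$ to $Q_k^\circ$, over all possible pasts, lie in a compact family of univalent maps into $\mathbb H$.

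Consider the arc that goes radially from $0$ to the last point of $\varphi(\pi)$ on the unit circle and then follows $\varphi(\pi)$. That last point precedes the wall. SLE follows this arc to any given precision with positive probability. The same event serves for all maps near $\varphi$.

By compactness, the following therefore has probability at least $c(r,\varrho)>0$, uniformly in the past. The curve first stays in $\{|\varphi|<3/2\}$. It then follows the rest of $\pi$, to a precision much smaller than $\varrho$, until it first hits $\overline B(e,r/4M)$.

Stop at that time. The axis, $F_{k+1}$, and the part of $Q_k$ at distance at least $4Mr$ from $\partial Q_k$ all lie in the new domain $\Omega'$. Map $\Omega'$ onto $\mathbb H$ by $\psi$, sending the tip to $0$, fixing $\infty$, and with $|\psi(o_k)|=1$.

Apply Lemma 5.2 to the radius from the tip to $e$ and to the axis continued through $F_{k+1}$. It bounds $\operatorname{Im}\psi(o_k)$ below *independently of $\varrho$*. By Koebe's theorem, the maps $\psi$ lie in a compact family near $\operatorname{supp}f_k$. The functions $\psi_*f_k$ thus lie in a bounded family that does not depend on $\varrho$.

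By Theorem 4.2 and equicontinuity, $\Lambda_\ell(\psi_*f_k)-\Lambda_\ell(f)\to0$ uniformly. Lemma 5.1 now gives an $R$, independent of $\varrho$, such that for large $\ell$,
$$\mathbb E\,e^{\ell^d\mu^R(\psi_*f_k)}\ge e^{\ell^2(\Lambda_\ell(f)-\varepsilon/2)}.\tag{5.3}$$

*Leaving the chamber.* The drawn wall and the disk $\overline B(m,\varrho)$ together surround $o_k$. So some arc $\mathcal C$ of $\partial B(m,\varrho)$ is a crosscut of $\Omega'$ that separates $o_k$ from $\infty$. The set $F_{k+1}$ lies on its outer side.

By Beurling's estimate, $\mathcal C$ has harmonic measure $O(\sqrt\varrho)$ from $o_k$. Fix $\varrho$ so small that this forces $\psi(\mathcal C)$ to lie outside $\overline B(0,R)$.

Now run the curve until it hits $\mathcal C$. This happens almost surely, at an interior point of $\mathcal C$, and only after its image has left $B(0,R)$. The axis meets $\mathcal C$. Hence the tip is joined to $z_{k+1}$ along $\mathcal C$ and the axis, within $B(w_{k+1},2r)$. The curve is ready at $k+1$.

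Combining (5.3) with the fixed cost $c(r,\varrho)$ proves (5.2) for $\ell\ge\ell_0$. For $\ell<\ell_0$, bound the exponential below by one. ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 3

### 6.1 The half-plane

Let $\phi\in C_c(\overline{\mathbb H})$ be nonnegative.

**Lower bound.** Suppose first that $\phi\ge1$ on an axis-parallel square $S$. Fix $f\in\mathcal B$ and $\ell\ge\ell_0$. Take a chain of side $s=\ell/L$ that reaches $S$ in $O(1/s)$ steps and then sweeps it row by row. Apply Lemma 5.3 with $a_k=L$ for the squares inside $S$ and $a_k=0$ for the others. This gives
$$\liminf_L\Lambda_L(\phi)\ge|S|(\Lambda_\ell(f)-\varepsilon).$$
By (5.1), $\liminf_L\Lambda_L(\phi)\ge\mathsf F|S|$.

In particular, for each $\varepsilon>0$ there is $f\in\mathcal B$ with $\liminf_\ell\Lambda_\ell(f)>\mathsf F-\varepsilon$. For this $f$,
$$\log G(\ell)\ge(\mathsf F-2\varepsilon)\ell^2-C_\varepsilon\qquad\text{for all }\ell\ge0.$$
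For general $\phi$, sweep its support by a chain of $O(L)$ squares of side $L^{-1/2}$, and take $a_k=L(\min_{Q_k}\phi)^{1/d}$. Lemma 5.3 gives
$$\liminf_L\Lambda_L(\phi)\ge\mathsf F\int\phi^{2/d}\,dA.$$

**Upper bound.** Suppose $0\le\phi\le1$ has compact support in an open axis-parallel square $S\Subset\mathbb H$. Then (5.1), Theorem 4.2 and scaling give
$$\limsup_L\Lambda_L(\phi)\le\mathsf F|S|.\tag{6.1}$$

For general $\phi$, take a grid of mesh $\delta$. Let $S_i$ be the grid squares on which $b_i=\max_{S_i}\phi$ is positive. Let $0\le\zeta_i\le1$ be continuous, compactly supported in $S_i^\circ$, and equal to one at distance at least $\delta'$ from $\partial S_i$. Then
$$\phi\le\phi_1+\|\phi\|_\infty\mathbf 1_E,\qquad \phi_1=\sum b_i\zeta_i,$$
where $E$ is covered by $O_\delta(1/\delta')$ squares of side $\delta'$.

Dilate $S_i$ by $b_i^{1/d}$. The dilated squares have sides $O(\delta)$ and total area $A_\delta=\sum b_i^{2/d}|S_i|$. They can be packed into a square of side $\sqrt{A_\delta}+O(\delta)$ [MM]. This rearrangement transports $\phi_1$ to a function bounded by one. Theorem 4.2, applied to slightly smaller closed squares, and (6.1) give
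$$\limsup_L\Lambda_L(\phi_1)\le\mathsf FA_\delta .$$

By convexity,
$$\Lambda_L(\phi)\le(1-\varepsilon)\Lambda_L\big(\phi_1/(1-\varepsilon)\big)+\varepsilon\Lambda_L\big(\varepsilon^{-1}\|\phi\|_\infty\mathbf 1_E\big).\tag{6.2}$$
Since $d>1$, (2.1) shows that the limit superior of the last term tends to zero with $\delta'$. Let $\delta'\to0$, then $\varepsilon\to0$, then $\delta\to0$. This proves Theorem 1 in setting (a) for nonnegative functions.

**Signed functions.** The upper bound follows from $f\le f_+$. For the lower bound, convexity gives
$$\Lambda_L(f_+)\le\frac{\varepsilon}{1+\varepsilon}\Lambda_L(f)+\frac1{1+\varepsilon}\Lambda_L(f_++\varepsilon f_-).$$
Hence
$$\liminf_L\Lambda_L(f)\ge\mathsf F\int f_+^{2/d}-\mathsf F\varepsilon^{2/d-1}\int f_-^{2/d}.$$
Let $\varepsilon\to0$. This reduction to nonnegative functions applies in all three settings.

### 6.2 From Theorem 1 to Theorem 2

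Put $t=L^p$, so that $t^q=L^2$ and $L^d\mu=L^2\mu/t$. The finiteness of the limit in Theorem 1 gives exponential tightness in the vague topology. The functional $\mathsf F\int f_+^{2/d}$ is Gateaux differentiable because $2/d>1$.

The abstract Gärtner–Ellis theorem [DZ, Corollary 4.6.14] therefore gives the large deviation principle with rate function
$$\sup_{f\in C_c(X)}\Big(\nu(f)-\mathsf F\int f_+^{2/d}\,dA\Big).$$
By the duality of $L^{2/d}$ and $L^q$, this equals $I(\nu)$.

By conformal invariance, both theorems now also hold for chordal SLE in any simply connected domain $\Omega$, with $X=\Omega$.

### 6.3 Bounded domains

In setting (b), the side lengths $r_j$ of the Whitney squares of $D$ satisfy $\sum r_j^d<\infty$. Split a nonnegative $f\in C(\overline D)$ into a compactly supported part and a part supported near $\partial D$. By (2.1), the second part has arbitrarily small limiting free energy. The convexity inequality (6.2) and monotonicity complete the proof.

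### 6.4 The whole plane

**Lemma 6.1.** Let $f\ge0$ be continuous and supported in $B(0,1)$. Uniformly over chordal SLEs in simply connected domains containing $B(0,100)$,
$$\log\mathbb E\,e^{L^d\mu(f)}\le L^2\Big(\mathsf F\int f^{2/d}\,dA+o(1)\Big).$$

*Proof.* We may assume that $f$ is smooth. By first running the curve until it hits $\overline B(0,100)$, we may also assume that the boundary is at distance $100$ from $0$.

Let $\theta$ be the argument of the image of $0$ when the tip and the target are sent to $0$ and $\infty$. Parametrize the curve by the decrease of the logarithm of the conformal radius at $0$. Then $d\theta=c_1\cot\theta\,dt+c_2\,dB$ for constants $c_1$ and $c_2>0$, until $\sin\theta$ reaches $0$ [LR].

Stop when $\sin\theta\ge L^{-2}$, when $\sin\theta=0$, or at time $1$, whichever comes first. By Koebe's theorem, the curve has not yet entered $B(0,9)$. There are three cases.

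- If $\sin\theta=0$, the curve never visits the support of $f$.
- Reaching time $1$ has probability at most $e^{-cL^4}$. Indeed, by scaling, the process stops with probability at least $c$ in each time interval of length $L^{-4}$. By (2.1), this case is negligible.
- If $\sin\theta\ge L^{-2}$, map the domain onto $\mathbb H$, sending $0$ to $i$ and the endpoints into $[-1,1]$. The endpoints are at least $cL^{-2}$ apart, and the transported functions form a bounded family. Proposition 3.6, Section 6.1 and equicontinuity give the bound. ∎

We now use the SLE loop measure $\mathcal L$ rooted at $\infty$, following [Z1, Section 3.1]. We need two facts from [Z5, Theorem 4.1].

- The loops that hit $\partial B(0,R)$ have finite mass. After the first hit, they continue as chordal SLE in the remaining domain.
- The measure $\mathcal L(d\ell)\,\mu_\ell(dz)$ equals $dA(z)$ times the law of two-sided whole-plane SLE through $z$.

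Let $f\in C_c(\mathbb C)$ be nonnegative and let $B=B(0,\varepsilon)$. The second fact gives
$$\int\mu_\ell(B)\,e^{L^d\mu_\ell(f)}\,\mathcal L(d\ell)=\int_B\mathbb E\,e^{L^d\mu(f(z+\cdot))}\,dA(z).\tag{6.3}$$
We claim that the left side is $\exp\big(L^2(\mathsf F\int f^{2/d}+o(1))\big)$. Take $R$ large.

For the upper bound, dominate $\mu_\ell(B)$ by $e^{L^d\mu_\ell(\zeta)}$, where $\zeta$ is an arbitrarily small bump function that is positive on $\overline B$. Then apply Lemma 6.1 after rescaling.

For the lower bound, note that the left side of (6.3) is positive. So the remaining domain contains $B(0,R)$ for a set of initial segments of positive mass. In each such domain, apply the large deviation lower bound near the density $(2\mathsf F/d)f^{2/d-1}+\delta\mathbf 1_B$. Then use Fatou's lemma and let $\delta\to0$. This proves the claim.

Finally, let $f^+$ and $f^-$ be the supremum and infimum of $f$ over disks of radius $\varepsilon$. For $z\in B$ we have $f^-(z+\cdot)\le f\le f^+(z+\cdot)$. Apply (6.3) to $f^\pm$ and let $\varepsilon\to0$. This completes the proofs of Theorems 1 and 2. ∎

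### 6.5 Proof of Corollary 3

By approximation from above and below, Theorem 1 extends to bounded, compactly supported functions that are continuous almost everywhere. The one-dimensional Gärtner–Ellis theorem, applied to multiples of $\mathbf 1_E$, gives part 1. Part 2 follows by Laplace's method.

By Hölder's inequality, the unique minimizer of $I$ on the closed set $\{\nu:\nu(\overline E)\ge1\}$ is the uniform distribution on $E$. Its rate is $\mathsf c|E|^{1-q}$. Theorem 2 and part 1 give part 3.

For part 4, the limiting free energy of $\mathbf 1_E+sf$ is differentiable at $s=0$, with derivative $(2\mathsf F/d)\int_Ef$. Chernoff's bound under the weighted law gives the convergence. ∎

## 7. Thick points

We prove Theorem 4. Write $\omega(r)=r^d(\log1/r)^{1/q}$.

### Upper bound

Let $z$ range over a compact subset of $\mathbb H$. Stop the curve when it hits $\overline B(z,200r)$, which has probability $O(r^p)$. Lemma 6.1 and Chernoff's bound give
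$$\mathbb P\{\mu(B(z,r))\ge a\,\omega(r)\}\le r^{p+\mathsf ba^q-o(1)}.$$

Let $a'<a$ and $r_n=(1-\varepsilon)^n$, with $\varepsilon$ small. If $\Theta(z)\ge a$, then for infinitely many $n$ the point $z$ lies in a disk $B(w,r_n)$ with $w\in\varepsilon r_n\mathbb Z^2$ and mass at least $a'\omega(r_n)$. The expected number of such disks is at most $r_n^{-d+\mathsf ba'^q-o(1)}$.

Letting $a'\uparrow a$ gives the upper bound on the dimension. By the Borel–Cantelli lemma it also gives $\Theta\le a_*$ everywhere in $\mathbb H$.

### A single trial

Fix a small $\varepsilon>0$. We claim that there is a disk $B(i\vartheta,\varepsilon\vartheta)$ such that, for large $u$, the following event has probability at least $e^{-(\mathsf b+\varepsilon)u^q}$:

> $(*)$ By capacity time $1$, the curve puts mass at least $u(\varepsilon\vartheta)^d$ in this disk and visits $B(i\vartheta,\varepsilon^2\vartheta)$.

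Put $Y=\varepsilon^{-d}\mu^R(B(i,\varepsilon))$. Given $\delta>0$, Lemma 5.1 and Theorem 1 provide $R$ such that $\mathbb Ee^{L^dY}\ge e^{(\pi\mathsf F-\delta)L^2}$ for large $L$.

The function $y-\mathsf by^q$ attains its maximum $\pi\mathsf F$ at a unique point $y_*$. Given $\delta'>0$, take $\delta$ small. By the upper tail bound in Corollary 3, the event $\{|L^{-p}Y-y_*|>\delta'\}$ then contributes negligibly to this expectation. Hence
$$\mathbb P\{Y\ge(y_*-\delta')L^p\}\ge\exp\big(-(\mathsf by_*^q+\delta+\delta'+o(1))L^2\big).$$
So for any $\delta''>0$ there is $R$ such that $\mathbb P\{Y\ge u\}\ge e^{-(\mathsf b+\delta'')u^q}$ for large $u$.

By Corollary 3, putting the same mass in the annulus $B(i,\varepsilon)\setminus B(i,\varepsilon^2)$ has rate $\mathsf b(1-\varepsilon^2)^{1-q}>\mathsf b$. Choose $\delta''<\varepsilon$ smaller than the difference of these rates, and rescale by $\vartheta=1/R$. This proves the claim.

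### Many trials

Let $\hat g_t(z)=g_t^{-1}(W_t+z)$. For a capacity time interval $I=[j4^{-n},(j+1)4^{-n}]$ of generation $n$, with left endpoint $t_I$, put
$$z_I=\hat g_{t_I}(i2^{-n}),\qquad v_I=2^{-n}|\hat g_{t_I}'(i2^{-n})|.$$
For $r=2^{-m}$, call $I$ *eligible* if $r^{1+\varepsilon}\le v_I\le r^{1-\varepsilon}$.

Almost surely, for all large $m$, each $t$ in a given bounded interval lies in an eligible $I$ of generation at most $m^2$ with $|\gamma(t)-z_I|\le r^{1-\varepsilon}$.

To see this, put $v_n(t)=2^{-n}|\hat g_t'(i2^{-n})|$. By [RS, Section 3], $v_n(t)\le C2^{-cn}$ uniformly on bounded time intervals. Let $n$ be the last index with $v_n(t)\ge r$. Then $n=O(m)$. Koebe's theorem gives $v_n(t)\asymp r$ and
$$|\gamma(t)-\hat g_t(i2^{-n})|\le C\sum_{l\ge n}v_l(t)=O(mr).$$
Let $I$ be the interval of generation $n$ containing $t$. Lévy's modulus of continuity gives $|W_t-W_{t_I}|\le C2^{-n}\sqrt n$. By the Loewner equation and Koebe's theorem, replacing $t$ by $t_I$ changes the preceding estimates only by powers of $n$. This proves the assertion.

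Fix $a>0$ and $\theta\in(0,1)$ with $\mathsf ba^q<d(1-\theta)$. Partition a bounded interval of natural time into windows $J$ of length $r^{d\theta}$.

By [Z1, Proposition 5.1], disks of radius $r^{1-\varepsilon}$ in a bounded set eventually have mass at most $r^{d(1-2\varepsilon)}$. So for each window $J$, some generation $n\le m^2$ has at least
$$N_r=\lfloor r^{-d(1-\theta)+3d\varepsilon}\rfloor$$
eligible intervals that are traversed entirely during $J$.

Call $I$ *successful* if $(*)$ holds, with $u=a(\log1/r)^{1/q}$, for the curve $2^n(g_{t_I}(\gamma(t_I+4^{-n}\,\cdot))-W_{t_I})$. Success depends only on the increments of $W$ during $I$. Eligibility of $I$, and whether $I$ begins during $J$, are determined at time $t_I$.

Fix $J$ and $n$. The probability that there are at least $N_r$ eligible intervals beginning during $J$, and that the first $N_r$ all fail, is therefore at most
$$\exp\big(-N_r\,r^{(\mathsf b+\varepsilon)a^q}\big).$$
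For small $\varepsilon$, this is summable over $J$, $n$ and $m$. Almost surely, for all large $m$, every window contains a successful eligible interval.

### Conclusion

Now parametrize $\gamma$ by natural time. By Koebe's theorem, a success gives a time $\tau_J\in J$, a radius $\rho\asymp v_I$ and a point $w$ such that
$$|\gamma(\tau_J)-w|\le2\varepsilon\rho,\qquad \mu\big(B(w,(1+C\varepsilon)\rho)\big)\ge(1-C\varepsilon)\,a\,\omega(\rho).$$
The curve is locally Hölder continuous of every order below $1/d$ [Z3]. Hence $|\gamma(t)-w|\le3\varepsilon\rho$ whenever $|t-\tau_J|<r^{d(1+2\varepsilon)}$ and $m$ is large.

Let $\mathcal T$ be the set of times that lie in infinitely many of these open intervals. Then $\Theta\circ\gamma\ge(1-C\varepsilon)a$ on $\mathcal T$, and $\mathcal T$ is a dense $G_\delta$ set.

At every small scale, the concentric intervals of radius $2r^{d\theta}$ cover the time interval. The mass transference principle [BV] therefore shows that $\mathcal T$ has dimension at least $\theta/(1+2\varepsilon)$ in every subinterval. Choose a subinterval during which $\gamma$ stays in $\mathbb H$.

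Zhan's uniform dimension theorem [Z3, Theorem 1.2] states that almost surely $\dim_{\rm H}\gamma(A)=d\dim_{\rm H}A$ for all sets $A$ of natural times. Thus
$$\dim_{\rm H}\{z\in\mathbb H:\Theta(z)\ge(1-C\varepsilon)a\}\ge\frac{d\theta}{1+2\varepsilon}.$$
Let the parameters range over countable dense sets, with $\varepsilon\downarrow0$ and $\theta\uparrow1-\mathsf ba^q/d$. By monotonicity in $a$, this gives the lower bound $d-\mathsf ba^q$ for all $a<a_*$ simultaneously.

Finally, intersect countably many of the dense $G_\delta$ sets $\mathcal T$, with $(1-C\varepsilon)a\uparrow a_*$. By Baire's theorem, there is a point of $\mathbb H$ with $\Theta=a_*$. This proves Theorem 4. ∎
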